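# Rank-one convex and quasiconvex hulls of finite sets need not be semi-algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct six $2\times2$ matrices whose rank-one convex hull is not semi-algebraic. This disproves a conjecture of Meroni and Raiţă, in $\mathbb R^{m\times n}$ for all $m,n\ge2$. A seventh matrix gives a finite set whose lamination hull is not semi-algebraic. The proof finds a section of the hull whose boundary has an irrational exponent.

We also show that quasiconvex hulls of finite sets have no effective description in general. Every non-empty, effectively closed, compact convex subset of $\mathbb R^d$ is an affine section of the quasiconvex hull of finitely many integer $(56+d)\times2$ matrices. In particular, there is a fixed finite set whose quasiconvex hull no algorithm can approximate to arbitrary accuracy.

## 1. Introduction

The convex hull of a finite set is a polytope, and elimination turns a list of its points into a list of inequalities. In the calculus of variations the convex hull is replaced by the quasiconvex hull. For a set of matrices, this hull consists of the average deformations that can be reached by mixing those matrices on fine scales [Mü]. It is approximated from inside by the lamination hull and the rank-one convex hull, which are also basic tools of convex integration [KMS]. None of the three is defined by a finite procedure, and one would like to know whether the hulls of a finite set nevertheless have finite descriptions.

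The answer is positive for several special families of directions. Matoušek and Plecháč [MP] treated separate convexity, and Franěk and Matoušek [FM] treated finitely many directions in the plane. Meroni and Raiţă [MR] proved that the rank-one convex hull of finitely many triangular $2\times2$ matrices is semi-algebraic. By [HKL], their result also covers the quasiconvex hull. Basu, Khorasgani, Maji and Nguyen [BKMN] proved that lamination hulls of finite sets are semi-algebraic and computable for the cones
$$\Lambda=\bigcup_i(U+W_i)\subset U\oplus W_1\oplus\dots\oplus W_k,\qquad \dim W_i=1 .$$

Meroni and Raiţă conjectured that the rank-one convex hull of every finite set of matrices is semi-algebraic [MR, Conjecture 1.3]. Our first result refutes this in the smallest possible dimension. Our second shows that quasiconvex hulls of finite sets can be uncomputable.

### 1.1. Directional hulls

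Let $\Lambda$ be a cone in a finite-dimensional real vector space. The *lamination hull* $G_\Lambda^{(\infty)}(K)$ is the smallest superset of $K$ that contains the segment $[X,Y]$ whenever it contains $X$ and $Y$ and $X-Y\in\Lambda$.

A continuous function on an open set is *$\Lambda$-convex* if it is convex on every segment in that set with direction in $\Lambda$. This is a local property. For compact $K$, the *functional hull* is
$$K^\Lambda=\{X: f(X)\le\max_K f\ \text{ for all globally defined $\Lambda$-convex } f\}.$$
It is compact, lies in $\operatorname{conv}K$, and is its own lamination hull. When $\Lambda$ is the cone of matrices of rank at most one, it is the *rank-one convex hull* $K^{rc}$.

### 1.2. Main Result I

For $\varepsilon>0$ let $K_\varepsilon$ consist of the matrices
$$\begin{pmatrix}3&0\\2\varepsilon&-2\end{pmatrix},\ \begin{pmatrix}2&3\\2\varepsilon&1\end{pmatrix},\ \begin{pmatrix}-1&2\\-\varepsilon&0\end{pmatrix},\ \begin{pmatrix}0&-1\\0&3\end{pmatrix},\ \begin{pmatrix}-3&0\\3\varepsilon&2\end{pmatrix},\ \begin{pmatrix}-2&0\\2\varepsilon&-3\end{pmatrix},$$
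and let $Z_\varepsilon=\begin{pmatrix}-2\varepsilon/5&0\\2\varepsilon&-2\end{pmatrix}$. We will see that $Z_\varepsilon\in K_\varepsilon^{rc}$.

**Theorem 1.** *Let $\Lambda$ be the cone of singular $2\times2$ matrices. For every sufficiently small rational $\varepsilon>0$, no set $E$ with*
$$G_\Lambda^{(\infty)}(K_\varepsilon\cup\{Z_\varepsilon\})\subset E\subset K_\varepsilon^{rc}$$
*is semi-algebraic.*

**Corollary 1.** *For all $m,n\ge2$ there are six integer $m\times n$ matrices whose rank-one convex hull is not semi-algebraic, and seven whose lamination hull is not semi-algebraic.*

**Remark 1.1 (Connections to prior work).** In the positive results above, the cone is a finite union of subspaces. In suitable coordinates, Theorem 1 concerns six fixed points of $\mathbb R^4$ and the cone $ab=\varepsilon xy$. For $\varepsilon=0$ this is the cone of [BKMN] with $k=\dim U=2$. Their theorem therefore fails after an arbitrarily small perturbation of the cone.

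Kolář [Ko] constructed an infinite compact set of $2\times2$ matrices with non-compact lamination hull. On the positive side, Székelyhidi [Sz] proved that whether a compact set of $2\times2$ matrices equals its rank-one convex hull can be detected on four-point subsets, provided it has no rank-one connections. Theorem 1 shows that the hull itself has no finite algebraic description in general.

### 1.3. Quasiconvex hulls

Write $\langle g\rangle_Q$ for the average of $g$ over $Q$. A *test map with mean $A\in\mathbb R^{m\times2}$* is a map $u(p)=Ap+\varphi(p)$ with $\varphi:\mathbb R^2\to\mathbb R^m$ smooth and $\mathbb Z^2$-periodic. A continuous function $f$ is *quasiconvex* if $f(A)\le\langle f(\nabla u)\rangle_{[0,1]^2}$ for all such $A$ and $u$. The *quasiconvex hull* $S^{qc}$ is defined like $S^{rc}$, using quasiconvex functions.

A subset of $\mathbb R^d$ is *effectively closed* if its complement is the union of a recursively enumerable family of rational open balls.

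### 1.4. Main Result II

**Theorem 2.** *Let $d\ge1$ and $m=56+d$. There is a rational affine embedding $\iota:\mathbb R^d\to\mathbb R^{m\times2}$ with the following property. For every non-empty, effectively closed, compact convex set $C\subset\mathbb R^d$, there is a finite set $S\subset\mathbb Z^{m\times2}$ with $\iota^{-1}(S^{qc})=C$.*

**Corollary 2.**

1. *There is a finite $S\subset\mathbb Z^{57\times2}$ such that no algorithm decides whether a rational matrix lies in $S^{qc}$, and no algorithm computes $S^{qc}$ to every prescribed accuracy in the Hausdorff metric.*
2. *There is a finite $S\subset\mathbb Z^{58\times2}$ such that $S^{qc}$ is not definable in any o-minimal expansion of the real field.*

**Remark 1.2 (What is not proved).** We do not compute how small $\varepsilon$ must be, and we do not determine whether $K_\varepsilon^{qc}$ is semi-algebraic. If it were, Theorem 1 would imply that rank-one convexity and quasiconvexity differ for $2\times2$ matrices, which is the remaining case of Morrey's problem (see [Ga]).

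**Our strategy.** The set $K_\varepsilon$ is a $T_6$-configuration, a cycle of the kind that appears in [AH, Ta, KMS]. One round of laminations along the cycle contracts two transversal coordinates $\xi,\eta$ at different rates. This produces points of the hull with $\eta\asymp|\xi|^\gamma$, where $\gamma$ is irrational. The main work is the matching bound $\eta\ge c|\xi|^\gamma$. We obtain it by carrying inequalities around the same cycle, using Kirchheim's locality principle [Ki].

For Theorem 2 we use the three directions $x$, $y$, $x+y$ of Šverák's example [Šv]. We build a finite analogue of its complex version (see [Mü]), which forces microstructures to form a square grid. Further rows of the matrices place Wang tiles on the grid. The idea of reading real numbers from tile frequencies comes from Hochman and Meyerovitch [HM].

Sections 2 and 3 prove Theorems 1 and 2. They are independent, and each has its own notation.

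## 2. Proof of Theorem 1

Subsection 2.1 proves a maximum principle, and Subsection 2.2 describes the cycle. Subsection 2.3 bounds the hull for $\varepsilon=0$. Subsections 2.4 and 2.5 give the outer and inner bounds for $\varepsilon>0$ and conclude the proof.

We identify $(a,b,x,y)\in\mathbb R^4$ with $\begin{pmatrix}a&x\\ \varepsilon y&b\end{pmatrix}$. The determinant becomes
$$q=ab-\varepsilon xy,$$
and $K_\varepsilon$ becomes a set $K=\{P_1,\dots,P_6\}$ independent of $\varepsilon$. For $\varepsilon\ge0$, put $\Lambda_\varepsilon=\{q=0\}$ and $H_\varepsilon=K^{\Lambda_\varepsilon}$. Every translate of $q$ is affine on lines with direction in $\Lambda_\varepsilon$.

### 2.1. Some preliminary results

The first lemma is a form of the locality principle of [Ki].

**Lemma 2.1.** *Let $U\subset\mathbb R^4$ be closed, and let $f$ be $\Lambda_\varepsilon$-convex near $H_\varepsilon\cap U$. If $f\le0$ on $K\cap U$ and on $H_\varepsilon\cap\partial U$, then $f\le0$ on $H_\varepsilon\cap U$.*

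*Proof.* Suppose $f(X_0)=2c>0$ for some $X_0\in H_\varepsilon\cap U$. Let $B$ be the intersection of $U$ with a compact neighborhood of $H_\varepsilon\cap U$ in the domain of $f$. The compact set $\partial B\cap\{f\ge c\}$ misses $H_\varepsilon$. Hence some $\Lambda_\varepsilon$-convex $g\ge0$ vanishes on $K$ and is positive on this set.

For large $L$ we have $f-c<Lg$ on $\partial B$. The function equal to $\max(f-c,Lg)$ on $B$ and to $Lg$ elsewhere is then $\Lambda_\varepsilon$-convex. It vanishes on $K$ and is positive at $X_0$, a contradiction. ∎

**Lemma 2.2.** *If $\varepsilon_j\to0$, $X_j\in H_{\varepsilon_j}$ and $X_j\to X$, then $X\in H_0$.*

*Proof.* Otherwise some $\Lambda_0$-convex $f$ has $f(X)>\max_Kf$. After mollifying $f$ and adding a small multiple of $|\cdot|^2$, we may assume that its second derivative is positive in all non-zero directions of $\Lambda_0$. By compactness, $f$ is $\Lambda_\varepsilon$-convex near $\operatorname{conv}K$ for small $\varepsilon$. Lemma 2.1 with $U=\mathbb R^4$ gives $f(X_j)\le\max_Kf$ for large $j$, a contradiction. ∎

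### 2.2. The cycle

Indices are taken modulo 6. We use the following data.

| $i$ | $P_i$ | $V_i$ | $\lambda_i$ | $h_i$ | $k_i$ | $I_i$ |
|---|---|---|---|---|---|---|
| 1 | $(3,-2,0,2)$ | $(-2,-2,0,2)$ | $1/5$ | $0$ | $0$ | $[-4,-2]$ |
| 2 | $(2,1,3,2)$ | $(2,-2,0,2)$ | $1/3$ | $0$ | $1$ | $[2,4]$ |
| 3 | $(-1,0,2,-1)$ | $(2,0,2,2)$ | $1/3$ | $1$ | $1$ | $[\frac18,\frac38]$ |
| 4 | $(0,3,-1,0)$ | $(0,0,2,0)$ | $1/3$ | $1$ | $-1$ | $[-\frac38,-\frac18]$ |
| 5 | $(-3,2,0,3)$ | $(0,2,0,0)$ | $1/3$ | $-1$ | $-1$ | $[-4,-2]$ |
| 6 | $(-2,-3,0,2)$ | $(-2,2,0,2)$ | $1/5$ | $-1$ | $0$ | $[2,4]$ |

For every $\varepsilon$,
$$q(P_i-V_i)=0,\qquad V_{i+1}=\lambda_iV_i+(1-\lambda_i)P_i .$$
If $f$ is $\Lambda_\varepsilon$-convex and $f\le0$ on $K$, then $f(V_{i+1})\le\lambda_if(V_i)$. Going around the cycle gives $f(V_i)\le0$. Thus the *edges* $[V_i,P_i]$ lie in $H_\varepsilon$. The point $Z_\varepsilon=(-2\varepsilon/5,-2,0,2)$ lies on the first edge.

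The two edges through $V_i$ have directions $(1,0,0,h_i)$ and $(0,1,k_i,0)$. Writing $X-V_i=(\Delta a,\Delta b,\Delta x,\Delta y)$, define
$$\xi_i=\Delta x-k_i\Delta b,\qquad \eta_i=\Delta y-h_i\Delta a,\qquad \zeta_i=(\xi_i,\eta_i),\qquad q_i=q(X-V_i).$$
These functions vanish on both edges. Let $s_i$ be the affine function of $(a,b)$ with $s_i(V_i)=1$ and $s_i(P_{i-1})=s_i(P_i)=0$. Then $|s_i|\le11$ on $\operatorname{conv}K$, and $s_i=\lambda_is_{i+1}$ on the $i$-th edge.

We next compare the coordinates at $V_i$ and $V_{i+1}$. Put $c_i=1-\varepsilon h_ik_i$. For odd $i$, let $n_i=\Delta b-\varepsilon h_i\Delta x$. Then $\eta_{i+1}=\eta_i$, and for $j\in\{i,i+1\}$ and any point $Y$ of the $i$-th edge,
$$\xi_j=c_j\Delta x-k_jn_i,\qquad q(X-Y)=(a-a(Y))\,n_i-\varepsilon\,\Delta x\,\eta_i. \tag{1}$$
For even $i$ the same holds after exchanging $(a,x,h,\xi)$ with $(b,y,k,\eta)$. In both cases,
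$$\zeta_{i+1}=\operatorname{diag}(\alpha_i,\beta_i)\,\zeta_i+n_iv_i, \tag{2}$$
where the vector $v_i$ depends only on $\varepsilon$, and does so smoothly. Here $(\alpha_i,\beta_i)$ is $(c_{i+1}/c_i,1)$ for odd $i$ and $(1,c_{i+1}/c_i)$ for even $i$. Consequently
$$\prod_i\lambda_i=\lambda:=\frac1{2025},\qquad \prod_i\alpha_i=\kappa:=\frac{1+\varepsilon}{(1-\varepsilon)^2},\qquad \prod_i\beta_i=\kappa^{-1}.$$

Define $\gamma$ by $(\lambda\kappa)^\gamma=\lambda/\kappa$. For small $\varepsilon>0$ we have $1<\gamma<2$.

If $\varepsilon$ is also rational, then $\gamma$ is irrational. Otherwise the rational number $\kappa$ would be a rational power of $45$. The exponent of the prime $5$ shows that it would be an integer power, contradicting $1<\kappa<45$.

### 2.3. The hull for $\varepsilon=0$

In the $(a,b)$-plane, let
$$\Omega_0=[-2,2]^2\setminus\{a>0,\ b>1\}.$$
Let $L_i$ be the projection of $[V_{i+1},P_i]$, and put $\Omega=\Omega_0\cup L_1\cup L_4\cup L_5\cup L_6$. Define functions $R,R'$ on $\Omega$ piecewise as follows.

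| $j$ | region | $R=R_j$ | $R'=R'_j$ |
|---|---|---|---|
| 1 | $([-2,-1]\times[-2,0])\cup L_6$ | $2-\frac32(a+2)(b+2)$ | $(a+2)(b+2)$ |
| 2 | $([-1,2]\times[-2,0])\cup L_1$ | $a+\frac12(a-2)b$ | $b+2$ |
| 3 | $[0,2]\times[0,1]$ | $a$ | $2-b+ab$ |
| 4 | $([-1,0]\times[0,2])\cup L_4$ | $a-ab$ | $2-b$ |
| 5 | $([-2,-1]\times[0,2])\cup L_5$ | $-a+(a+2)(b-2)$ | $(a+2)(2-b)$ |

For $|\sigma|\le\frac1{10}$, the functions $f_j=R_j+\sigma R_j'$ satisfy
$$\begin{aligned}
f_2-f_1&=(2-\sigma)(a+1)(b+2), & f_4-f_5&=(2-\sigma)(a+1)(2-b),\\
f_5-f_1&=(\tfrac52-2\sigma)(a+2)b, & f_4-f_2&=(1-\tfrac32a-2\sigma)b,\\
f_3-f_4&=(1+\sigma)ab, & f_3-f_2&=(\tfrac12-\sigma)(2-a)b .
\end{aligned}$$
These identities show that $R$ and $R'$ are continuous, and that on $\Omega_0$
$$R+\sigma R'=\max_jf_j\ \text{ where } a\le\tfrac12,\qquad R+\sigma R'=\max_{j\ne4}f_j\ \text{ where } a\ge0. \tag{3}$$

**Lemma 2.3.** *Every point of $H_0$ satisfies $(a,b)\in\Omega$ and $y-R\ge\frac1{10}|x-R'|$.*

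*Proof.* The functions
$$(a+2)_+(-2-b)_+,\quad (a-2)_+(b+2)_+,\quad a_+(b-1)_+,\quad (-a)_+(b-2)_+,\quad (-2-a)_+(2-b)_+$$
are $\Lambda_0$-convex and vanish on $K$. Their common zero set in $[-3,3]^2$ is $\Omega$. This proves the first claim.

Let $\sigma=\pm\frac1{10}$. The function $\Psi=R+\sigma R'-y-\sigma x$ vanishes on $K$. Suppose it is positive somewhere on $H_0$. For small $t>0$, the maximum of $\Psi+t|X|^2$ on $H_0$ is then attained at some $X_0\notin K$.

Near each point of $\Omega$, the function $R+\sigma R'$ is the maximum of some of the $f_j$. Indeed, near $L_1,L_4,L_5,L_6$ it is a single $f_j$, and elsewhere (3) applies. So for some $j$ the $\Lambda_0$-convex function
$$f_j-y-\sigma x+t\big(|X|^2-|X-X_0|^2\big)$$
has a strict local maximum on $H_0$ at $X_0$. This contradicts Lemma 2.1, applied on a small ball about $X_0$. ∎

Let $m_i$ be the midpoint of $I_i$, and put
$$\phi_{i,\mu}=-\eta_i+\mu q_i .$$

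**Lemma 2.4.** *Let $\varepsilon=0$. For each $i$ and each endpoint $\mu$ of $I_{i+1}$, there is a closed half-space $U$ with the following properties.*

1. *On $\partial U$, the coordinate $a$ (for odd $i$) or $b$ (for even $i$) is constant. The hyperplane $\partial U$ crosses the open segment $(V_i,V_{i+1})$ at a point $W$, and $[V_{i+1},V_{i+2}]$ lies in the interior of $U$.*
2. *$\phi_{i+1,\mu}=\phi_{i,m_i}$ on $\partial U$.*
3. *$\phi_{i+1,\mu}<0$ on $(K\cap U)\setminus\{P_i,P_{i+1}\}$ and on $(H_0\cap\partial U)\setminus\{W\}$.*

*Proof.* The table lists $U$ for the left and the right endpoint of $I_{i+1}$. Its last column gives $\phi_{i+1,\mu}$ at the points of $K\setminus\{P_i,P_{i+1}\}$ that lie in either half-space.

| $i$ | $\phi_{i+1,\mu}-\phi_{i,m_i}$ | $U$ | values |
|---|---|---|---|
| 1 | $(b+2)(\mu(a-2)+3(a+2))$ | $a\ge-\frac25$; $a\ge\frac27$ | $P_4: 2-10\mu$ |
| 2 | $(a-2)(\mu b-3b-5)$ | $b\ge-\frac{40}{23}$; $b\ge-\frac{40}{21}$ | $P_4:-6\mu$; $P_5:-6-10\mu$ |
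| 3 | $b(\mu a-\frac14(a-2))$ | $a\le\frac45$; $a\le\frac43$ | $P_5:-6-6\mu$; $P_6:-4+6\mu$ |
| 4 | $a(\mu(b-2)+\frac14b-2)$ | $b\ge\frac85$; $b\ge\frac87$ | none |
| 5 | $(b-2)(\mu(a+2)+3a)$ | $a\le-\frac45$; $a\le-\frac87$ | $P_3: 2-2\mu$ |
| 6 | $(a+2)(\mu(b+2)-3b+7)$ | $b\le-\frac17$; $b\le\frac35$ | $P_3: 3+2\mu$ |

Only the claim about $H_0\cap\partial U$ remains. For $i=1,\dots,6$, the function $\phi_{i,m_i}+y$ equals, in order,
$$\begin{gathered}
R_1-\tfrac32(a+2)(b+2),\qquad R_2-\tfrac52(2-a)(b+2),\qquad \tfrac12(R_2+R_3),\\
R_4+\tfrac34ab,\qquad R_4-2a(b-2),\qquad R_5-2(a+2)(2-b).
\end{gathered}$$
Consider the points of $\Omega$ on the line onto which $\partial U$ projects. They lie in $\Omega_0$, and for $i=4,5$ they have $a\le0$. By (3), the listed function is smaller than $R$ at these points, except at the projection of $W$, where it equals $R$.

By Lemma 2.3, $\phi_{i,m_i}\le0$ on $H_0\cap\partial U$. Equality determines $(a,b)$ and forces $y=R$ and $x=R'$, so it holds only at $W$. ∎

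### 2.4. Carrying inequalities around the cycle

Let $N_i$ be the closed $r$-neighborhood of $[V_i,V_{i+1}]$. Fix $r\in(0,\frac12)$ so small that $s_i>0$ on $N_i$ and such that, in all twelve cases of Lemma 2.4,
$$N_{i+1}\subset U,\qquad s_{i+1}>1>s_i\ \text{ on }\overline B(W,r). \tag{4}$$

The function $\omega_i=|\zeta_i|^2/(20+s_i)$ is convex near $\operatorname{conv}K$. Hence, for $\theta,\delta,\tau\ge0$, the function
$$F_{i,\mu}^{\delta,\tau}=\phi_{i,\mu}+\delta|\xi_i|+\theta\,\omega_i-\tau s_i$$
is $\Lambda_\varepsilon$-convex there. It vanishes at $P_{i-1}$ and $P_i$.

**Notation 2.5.** For given $\varepsilon$ and $\theta$, let $\mathcal P_i(\delta,\tau)$ be the statement that $F_{i,\mu}^{\delta,\tau}\le0$ on $H_\varepsilon\cap N_i$ for all $\mu\in I_i$.

It suffices to check this for the two endpoints of $I_i$. Since $I_i$ has length at least $\frac14$, the statement implies
$$F_{i,m_i}^{\delta,\tau}+\tfrac18|q_i|\le0\quad\text{on }H_\varepsilon\cap N_i. \tag{5}$$

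**Lemma 2.6 (Transport Lemma).** *There is $\rho\in(0,1)$ with the following property. For every $\theta\in(0,\rho]$, every sufficiently small $\varepsilon$ (depending on $\theta$), every $i$, and all $\delta,\tau\in[0,\rho]$, the statement $\mathcal P_i(\delta,\tau)$ implies $\mathcal P_{i+1}(\delta',\tau')$, where*
$$\delta'=\frac{\beta_i}{\alpha_i}\,\delta,\qquad \tau'=\beta_i\lambda_i(\tau+\tau^2).$$

*Proof.* Fix an endpoint $\mu$ of $I_{i+1}$. Take $U$ and $W$ from Lemma 2.4, and put $F=F_{i+1,\mu}^{\delta',\tau'}$. By Lemma 2.1 and (4), it suffices to show that $F\le0$ on $K\cap U$ and on $H_\varepsilon\cap\partial U$.

For small $\rho$ and $\varepsilon$, this holds on $K\cap U$ and on $(H_\varepsilon\cap\partial U)\setminus B(W,r)$, by Lemmas 2.2 and 2.4 and compactness. It remains to treat $\partial U\cap B(W,r)$, and all estimates below are on that set.

Write $n=n_i$ and $\zeta=\zeta_i$. The constants $c,C>0$ are independent of $\varepsilon,\theta,\delta,\tau$. By (1), there are non-zero constants $t,t'$ such that
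$$q_i=tn+O\big(\varepsilon(|n|+|\zeta|^2)\big),\qquad q_{i+1}=t'n+O\big(\varepsilon(|n|+|\zeta|^2)\big). \tag{6}$$
We compare $F$ with $\beta_iF_{i,m_i}^{\delta,\tau}$ term by term.

*The main term.* By (2) and (6), $\phi_{i+1,\mu}-\beta_i\phi_{i,m_i}$ is a multiple of $n$, up to an error of the form in (6). The coefficient is smooth in $\varepsilon$, and it vanishes at $\varepsilon=0$ by Lemma 2.4(2). Thus
$$\phi_{i+1,\mu}-\beta_i\phi_{i,m_i}\le C\varepsilon(|n|+|\zeta|^2).$$

*The term in $\xi$.* By (2),
$$\delta'|\xi_{i+1}|-\beta_i\delta|\xi_i|\le C\delta|n| .$$

*The quadratic term.* By (2), $|\zeta_{i+1}|^2\le(1+C\varepsilon)|\zeta|^2+C|n|$. By (4), $s_{i+1}-s_i$ is bounded below by a positive constant. So for small $\varepsilon$,
$$\omega_{i+1}-\beta_i\omega_i\le C|n|-c|\zeta|^2 .$$

*The term in $s$.* The function $s_i-\lambda_is_{i+1}$ is a multiple of $\Delta b$ for odd $i$ and of $\Delta a$ for even $i$. Hence it is $O(|n|+\varepsilon|\zeta|)$, and
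$$\beta_i\tau s_i-\tau's_{i+1}\le C\tau(|n|+\varepsilon|\zeta|)-c\tau^2\le C\tau|n|+C\varepsilon|\zeta|^2 .$$

Finally, (6) gives $|q_i|\ge c|n|-C\varepsilon|\zeta|^2$. Adding these estimates,
$$F-\beta_i\big(F_{i,m_i}^{\delta,\tau}+\tfrac18|q_i|\big)\le\big(C(\varepsilon+\rho)-c\big)|n|+(C\varepsilon-c\theta)|\zeta|^2 .$$
The right side is non-positive if $\rho$ is small and $\varepsilon$ is small compared with $\theta$. Since $B(W,r)\subset N_i$, inequality (5) finishes the proof. ∎

Let
$$\Sigma_i=\{X: q(X-P_{i-1})=q(X-P_i)=0\}.$$
For $\varepsilon=0$, this set contains the plane through $V_i$ on which $a$ and $b$ are constant. Along that plane, the differentials of the two equations are non-zero multiples of $da$ and $db$. For small $\varepsilon$, the nearby part of $\Sigma_i$ with $|\zeta_i|\le2$ is therefore a surface through $V_i$. It is parametrized by $\zeta_i$ and depends smoothly on $\varepsilon$. From now on $\Sigma_i$ denotes this part.

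**Proposition 2.7.** *For every small $\varepsilon>0$ there is $c>0$ such that $\eta_5\ge c|\xi_5|^\gamma$ on $H_\varepsilon\cap\Sigma_5$ near $V_5$.*

*Proof.* For $\varepsilon=0$ and $\mu\in I_5$, we have $\phi_{5,\mu}+y=R_4+(\mu+1)a(b-2)$. By (3), this is at most $R$ on $\Omega\cap\{b>1\}$, with equality on $L_4$ and $L_5$. So $\phi_{5,\mu}\le0$ on $H_0\cap N_5$. Since $s_5>0$ on $N_5$, Lemma 2.2 gives $\mathcal P_5(\theta,\rho)$ for a small fixed $\theta\le\rho/2$ and all small $\varepsilon$.

Apply Lemma 2.6 repeatedly. The parameter $\delta$ stays below $2\theta$. The parameter $\tau$ is multiplied by at most $\frac34$ at each step, so the product of the factors $1+\tau$ converges. After $6j$ steps,
$$\delta=\theta\kappa^{-2j},\qquad \tau\le C(\lambda/\kappa)^j .$$
On $\Sigma_5$ we have $q_5=O(|\zeta_5|^2)$. Thus on $H_\varepsilon\cap\Sigma_5\cap N_5$, for every $j\ge0$,
$$\eta_5+C|\zeta_5|^2\ge\kappa^{-2j}\big(\theta|\xi_5|-C(\lambda\kappa)^j\big).$$

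If $\xi_5\ne0$, take the least $j$ with $C(\lambda\kappa)^j\le\theta|\xi_5|/2$. Then $\kappa^{-2j}=(\lambda\kappa)^{j(\gamma-1)}$ is comparable to $|\xi_5|^{\gamma-1}$. If $\xi_5=0$, let $j\to\infty$. In both cases $\eta_5+C|\zeta_5|^2\ge c|\xi_5|^\gamma$. Since $\gamma<2$, the quadratic term can be absorbed near $V_5$. ∎

### 2.5. An orbit in the lamination hull

**Proposition 2.8.** *For every small $\varepsilon>0$, the lamination hull of $K\cup\{Z_\varepsilon\}$ contains points $X_j\in\Sigma_5$, $j\ge0$, with*
$$|\xi_5(X_j)|\asymp(\lambda\kappa)^j,\qquad \eta_5(X_j)\asymp(\lambda/\kappa)^j .$$

*Proof.* If $q(X-P_i)=0$, then $q(\,\cdot-P_{i+1})$ is affine on the line through $X$ and $P_i$. It vanishes at
$$T_iX=P_i+t_i(X)(X-P_i),\qquad t_i(X)=\frac{q(P_i-P_{i+1})}{q(P_i-P_{i+1})-q(X-P_{i+1})}.$$
For $\varepsilon=0$ we have $t_i=\lambda_i$ on $\Sigma_i$, and $T_i$ is multiplication by $\lambda_i$ in the coordinates $\zeta_i,\zeta_{i+1}$. For small $\varepsilon$ it follows that $0<t_i<1$ on $\Sigma_i$. So $T_i$ maps $\Sigma_i$ into $\Sigma_{i+1}$ and preserves membership in the lamination hull.

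We have $T_iV_i=V_{i+1}$. By (1), $dn_i$ vanishes on the tangent plane of $\Sigma_i$ at $V_i$. Also, $\zeta_{i+1}$ vanishes along the $i$-th edge. By (2), the derivative of $T_i$ at $V_i$ is therefore $\lambda_i\operatorname{diag}(\alpha_i,\beta_i)$. The return map $T=T_4T_3T_2T_1T_6T_5$ of $\Sigma_5$ thus has the form
$$T(\zeta)=D\zeta+O(\varepsilon|\zeta|^2),\qquad D=\operatorname{diag}(\lambda\kappa,\lambda/\kappa).$$

Since $Z_\varepsilon-P_4=(-2\varepsilon/5,-5,1,2)$, we have $q(Z_\varepsilon-P_4)=0$. Moreover $t_4(Z_\varepsilon)=\frac15+O(\varepsilon)$. So $X_0=T_4Z_\varepsilon$ lies in the lamination hull and in $\Sigma_5$, and $\zeta_5(X_0)=(-\frac45,\frac25)+O(\varepsilon)$.

Put $X_j=T^jX_0$ and $z_j=\zeta_5(X_j)$. For small $\varepsilon$ we have $|z_j|\le(2\lambda)^j$ and $\|D^{-1}\|\le2/\lambda$. Hence
$$D^{-j-1}z_{j+1}-D^{-j}z_j=O\big(\varepsilon(8\lambda)^j\big).$$
Summing gives $D^{-j}z_j=(-\frac45,\frac25)+O(\varepsilon)$, uniformly in $j$. ∎

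*Proof of Theorem 1.* Suppose $E$ is semi-algebraic, and let $B$ be a small ball about $V_5$. The function
$$g(t)=\inf\{\eta_5(X): X\in E\cap\Sigma_5\cap B,\ |\xi_5(X)|\ge t\}$$
is semi-algebraic by the Tarski–Seidenberg theorem. Propositions 2.7 and 2.8 give $g(t)\asymp t^\gamma$ as $t\downarrow0$. But a non-zero semi-algebraic germ has a Puiseux expansion, whose leading exponent is rational [BPR]. This contradicts the irrationality of $\gamma$. ∎

*Proof of Corollary 1.* Clear denominators and place the matrices in the upper left block. Both hulls lie in that block, since they lie in the convex hull. Restriction to the block preserves rank-one convexity, and so does composition with the projection onto it. The hulls are therefore unchanged. ∎

## 3. Proof of Theorem 2

Subsection 3.1 encodes $C$ by Wang tiles, and Subsection 3.2 encodes the tiles by matrices. Subsection 3.3 shows that these matrices force a grid. Subsection 3.4 locates the grid in an arbitrary microstructure and concludes the proof.

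We use three standard facts, for which see [Da, Mü].

- **(F1)** If $S$ is compact and $A\in S^{qc}$, there are test maps with mean $A$ for which the average of $\operatorname{dist}^2(\nabla u,S)$ is arbitrarily small.
- **(F2)** Integrals of quasiconvex functions of $\nabla u$ are sequentially weak-$*$ lower semicontinuous on $W^{1,\infty}$.
- **(F3)** If $u_k\rightharpoonup u$ in $H^1_{\rm loc}$, the $2\times2$ minors of $\nabla u_k$ converge to those of $\nabla u$ as distributions.

### 3.1. Tiles

A Wang tile is a square with colored sides. A *tiling* by a finite tile set $\mathcal T$ is a map $\tau:\mathbb Z^2\to\mathcal T$ in which adjacent tiles have the same color on their common side.

We need the simulation theorem of Aubrun–Sablik [AS] and Durand–Romashchenko–Shen [DRS].

**Simulation Theorem.** *Let $\mathcal A$ be a finite alphabet, and let $\mathcal X\subset\mathcal A^{\mathbb Z}$ consist of the sequences that avoid a recursively enumerable list of words. There are a finite tile set $\mathcal T$ and a map $\pi:\mathcal T\to\mathcal A$ such that the images of tilings under $\pi$ are exactly the arrays $(i,j)\mapsto w_i$ with $w\in\mathcal X$.*

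Distances in $\mathbb R^d$ are measured in the maximum norm. Let $\mathcal A$ be the set of integer points of an integer cube containing $C$. Let $\mathcal X$ consist of the sequences $w$ with
$$\operatorname{dist}\big(w_{i+1}+\dots+w_{i+n},\,nC\big)\le1\qquad\text{for all }i\in\mathbb Z,\ n\ge1. \tag{7}$$
A word violates (7) exactly when a certain closed rational cube misses $C$. By compactness, these words are recursively enumerable. For each $c\in C$, the sequence $w_i=\lfloor(i+1)c\rfloor-\lfloor ic\rfloor$ lies in $\mathcal X$.

Fix $\mathcal T$ and $\pi$ for this $\mathcal X$, and label the tiles by distinct integers.

### 3.2. The matrices

Let $\ell_1=(1,0)$, $\ell_2=(0,1)$ and $\ell_3=(-1,-1)$. The lines $\ell_j\cdot p\in\mathbb Z$ cut the plane into open triangles.

Let $\psi:\mathbb R^2\to\mathbb R^2$ be continuous and affine on each triangle, with $\psi(p)=p$ at the integer points of $[-5,5]^2$ and $\psi=0$ at all other integer points. Its gradient has integer entries. For $z\in\mathbb Z^2$, put $Q_z=8z+(-5,5)^2$.

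For $p$ in an open triangle and any map $\tau:\mathbb Z^2\to\mathcal T$, let $M(p,\tau)\in\mathbb Z^{m\times2}$ have the following rows.

- **Clock rows.** There are $48$, indexed by $(j,r)\in\{1,2,3\}\times\mathbb Z/16$. Row $(j,r)$ is $\ell_j$ if $\lceil\ell_j\cdot p\rceil\equiv r\pmod{16}$, and zero otherwise.
- **Tile blocks.** There are four $2\times2$ blocks, indexed by $e\in(\mathbb Z/2)^2$. Block $e$ is $\sum_{z\equiv e}\tau(z)\nabla\psi(p-8z)$. If $p\in Q_z$, block $z\bmod 2$ is thus $\tau(z)I$.
- **Output block.** This is the $d\times2$ matrix $\pi(\tau(z))\otimes\ell_1$, where $p\in8z+(-4,4)^2$.

**Definition 3.1.** Let $S$ be the set of all $M(p,\tau)$ such that the tiles $\tau(z)$ and $\tau(z')$ match whenever $z,z'$ are adjacent and $p\in Q_z\cap Q_{z'}$.

The construction is invariant under translating $p$ by $16v$ and $\tau$ by $2v$, for $v\in\mathbb Z^2$. Hence $S$ is finite. Each element of $S$ has three *readings* $\alpha_j=\lceil\ell_j\cdot p\rceil\bmod16$. Since $\ell_1+\ell_2+\ell_3=0$, they satisfy
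$$\alpha_1+\alpha_2+\alpha_3\in\{1,2\}. \tag{8}$$

For any matrix $X\in\mathbb R^{m\times2}$, let $\operatorname{out}(X)$ be the first column of its output block. Let $\chi_r(X)$ be the first entry of its row $(1,r)$, and put
$$\operatorname{con}(X)=\max_r\big(\chi_r(X)+\chi_{r+1}(X)\big).$$
This measures how concentrated the first reading is. It equals $1$ on $S$.

Let $\iota(c)$ have clock rows $\ell_j/16$, zero tile blocks, and output block $c\otimes\ell_1$. Then $\operatorname{con}(\iota(c))=\frac18$.

**Lemma 3.2.** *If $c\in C$, then $\iota(c)\in S^{qc}$.*

*Proof.* Choose a tiling $\tau$ with $w_i=\lfloor(i+1)c\rfloor-\lfloor ic\rfloor$. Then $M(\cdot,\tau)$ takes values in $S$, and it is the gradient of a Lipschitz map $u$ for which $u(p)-\iota(c)p$ is bounded. Apply (F2) to the maps $u(kp)/k$. ∎

### 3.3. Rigidity of the grid

**Lemma 3.3.** *Let $\alpha_1,\alpha_2,\alpha_3$ be pairwise independent random elements of $\mathbb Z/16$ satisfying (8), with supports $D_1,D_2,D_3$. Suppose one of them lies in a set of two consecutive residues with probability greater than $\frac12$. Then $D_1+D_2+D_3\subset\{1,2\}$. In particular, each $D_j$ lies in a set of two consecutive residues.*

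*Proof.* Call a set of $l+1$ consecutive residues an arc of length $l$. Say $\Pr(\alpha_1\in J_1)>\frac12$ for an arc $J_1$ of length $1$. Then $\alpha_2+\alpha_3$ lies in an arc of length $2$ with probability greater than $\frac12$. Since $\alpha_2$ and $\alpha_3$ are independent, there are arcs $J_2,J_3$ of length $2$ with $\Pr(\alpha_j\in J_j)>\frac12$.

Condition on any possible value of one variable. Each of the other two still lies in its arc with probability greater than $\frac12$, so both do with positive probability. By (8), the supports therefore lie in arcs of lengths $5$, $4$ and $4$.

Lift these arcs to intervals of integers. The sum $Y$ of the lifted variables ranges in an interval of length $13$. After shifting one lift by a multiple of $16$, we thus have $Y\in\{1,2\}$.

The identity $\mathbb E[(Y-1)(Y-2)]=0$ involves only the laws of pairs. It therefore also holds for three fully independent variables with the same laws. Since $(Y-1)(Y-2)\ge0$ on the integers, every triple from the supports has sum $1$ or $2$. ∎

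**Lemma 3.4.** *Let $D_j(t)$, $j=1,2,3$, be non-empty subsets of $\mathbb Z/16$ depending measurably on $t\in\mathbb R$. Suppose that for almost all $(x,y)$,*
$$D_1(x)+D_2(y)+D_3(-x-y)\subset\{1,2\}.$$
*Then there are real numbers $\omega,t_1,t_2,t_3$ such that, for almost every $t$, each element of $D_j(t)$ has a representative in $[\omega t+t_j,\ \omega t+t_j+1]$.*

*Proof.* Choose measurable selections $\sigma_j(t)\in D_j(t)$, and put $\mathrm e(t)=\exp(2\pi it/16)$. The function
$$\Phi(x)=\int_0^1\mathrm e\big(1-\sigma_2(y)-\sigma_3(-x-y)\big)\,dy$$
is continuous. For almost every $x$ and every $r\in D_1(x)$, it lies on the chord from $\mathrm e(r-1)$ to $\mathrm e(r)$. So $\Phi=|\Phi|\,\mathrm e(\theta_1)$ with $\theta_1$ continuous, and each $r\in D_1(x)$ has a representative $\hat r\in[\theta_1(x),\theta_1(x)+1]$. Define $\theta_2,\theta_3$ and the corresponding representatives in the same way.

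The continuous function $\Theta(x,y)=\theta_1(x)+\theta_2(y)+\theta_3(-x-y)$ takes values in $[-2,2]+16\mathbb Z$. After shifting $\theta_3$ by a multiple of $16$, it takes values in $[-2,2]$. Sums of three representatives then lie in $[-2,5]$, and hence in $\{1,2\}$.

The combination $\Theta(x+y,0)-\Theta(x,y)-\Theta(y,0)+\Theta(0,y)$ shows that $\theta_1(x+y)-\theta_1(x)-\theta_1(y)$ is bounded. By Hyers' theorem [Hy], a continuous function with this property is within bounded distance of a linear function $\omega t$. Since $\Theta$ is bounded, $\theta_2(t)-\omega t$ and $\theta_3(t)-\omega t$ are bounded too.

Put $g_j(t)=\hat\sigma_j(t)-\omega t$, which is a bounded function. For almost all $(x,y)$ and all $r\in D_1(x)$,
$$\hat r-\omega x+g_2(y)+g_3(-x-y)\in[1,2].$$
Average over $y\in[-L,L]$. Along a suitable sequence $L\to\infty$, the averages of the last two terms converge to constants independent of $x$. This proves the claim for $j=1$, and the other cases are symmetric. ∎

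**Proposition 3.5.** *There is a constant $c_0$, depending only on $S$, with the following property. Suppose $u_k\rightharpoonup u$ in $H^1_{\rm loc}(\mathbb R^2)$, $\operatorname{dist}(\nabla u_k,S)\to0$ in $L^2_{\rm loc}$, and $\operatorname{con}\langle\nabla u\rangle_{B(0,1)}=\frac34$. Then every axis-parallel square $Q$ of side $L$ satisfies*
$$\operatorname{dist}\big(\operatorname{out}\langle\nabla u\rangle_Q,\,C\big)\le c_0/L .$$

*Proof.* Let $X_k(p)$ be a point of $S$ nearest to $\nabla u_k(p)$. Along a subsequence, the indicator functions of the sets $\{X_k=X\}$, $X\in S$, converge weak-$*$. Their limits define probability measures $\nu_p$ on $S$ with mean $\nabla u(p)$. By (F3), for almost every $p$, the $\nu_p$-mean of each minor is the corresponding minor of $\nabla u(p)$.

*The grid.* For $j\ne j'$, the minor of rows $(j,r)$ and $(j',r')$ is, up to a fixed sign, the indicator of $\{\alpha_j=r,\ \alpha_{j'}=r'\}$. So the readings are pairwise independent under $\nu_p$.

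Row $(j,r)$ of $\nabla u$ is $\nu_p(\alpha_j=r)\,\ell_j$, and it is curl-free. So the law of $\alpha_j$ depends only on $t=\ell_j\cdot p$. Let $D_j(t)$ be its support.

The assumption on $\operatorname{con}$ shows that $\alpha_1$ satisfies the hypothesis of Lemma 3.3 for a set of values of $p_1$ of positive measure. By that lemma and Fubini's theorem, $\alpha_2$ satisfies the hypothesis for almost every $p_2$. Lemma 3.3 therefore applies at almost every $p$, and Lemma 3.4 provides $\omega$ and $t_j$.

If $|\omega|<\frac12$, then almost all the sets $D_1(t)$ with $|t|<1$ lie in one pair of consecutive residues. This would give $\operatorname{con}\langle\nabla u\rangle_{B(0,1)}=1$. Thus $|\omega|\ge\frac12$.

Pass to the variable $\omega p+(t_1,t_2)$, again called $p$, and multiply $u$ by $\omega$. This preserves the values of the gradient. Now $\alpha_1=\lceil p_1\rceil$ and $\alpha_2=\lceil p_2\rceil$ hold $\nu_p$-almost surely. So $\nu_p$ is supported on matrices $M(p',\tau')$ as in Definition 3.1, with $p'$ in the same unit square as $p$.

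*The tiling.* For $p\in Q_z$, block $z\bmod2$ equals $TI$ for a random tile $T$. Its determinant gives $\mathbb E\,T^2=(\mathbb E\,T)^2$, so $T=T(p)$ is deterministic. Both rows of $T(p)I$ are curl-free, so $T(p)$ is a constant $\tau(z)$ on $Q_z$. Adjacent squares overlap, and Definition 3.1 shows that $\tau$ is a tiling.

Hence there is $w\in\mathcal X$ with $\operatorname{out}(\nabla u)=w_i$ on each strip $|p_1-8i|<4$. In the new variable, $Q$ has side at least $L/2$. The claim now follows from (7), because the at most two incomplete strips contribute $O(1/L)$. ∎

### 3.4. Finding the scale of the grid

**Proposition 3.6.** *If $A\in S^{qc}$ and $\operatorname{con}(A)<\frac34$, then $\operatorname{out}(A)\in C$.*

*Proof.* By (F1), choose test maps $u_k$ with mean $A$ such that $g_k=\operatorname{dist}^2(\nabla u_k,S)$ has average at most $k^{-2}$. Let
$$G_k=\{p\in[0,1)^2:\ \langle g_k\rangle_{B(p,r)}\le1/k\ \text{ for all }r>0\}.$$
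By the Hardy–Littlewood maximal inequality, the complement of $G_k$ in the unit square has measure $O(1/k)$.

Let $k$ be large and $p\in G_k$. The continuous function $r\mapsto\operatorname{con}\langle\nabla u_k\rangle_{B(p,r)}$ has a limit of at least $1-2/\sqrt k$ as $r\to0$. It tends to $\operatorname{con}(A)$ as $r\to\infty$. So it equals $\frac34$ at some $r=r_k(p)$. Fix $L\ge1$, and let $Q_k(p)$ be the dyadic square containing $p$ whose side lies in $[Lr,2Lr)$.

We claim that for all large $k$ and all $p\in G_k$,
$$\operatorname{dist}\big(\operatorname{out}\langle\nabla u_k\rangle_{Q_k(p)},\,C\big)\le2c_0/L. \tag{9}$$
Suppose this fails at points $p_k$ along a subsequence. Put $r_k=r_k(p_k)$ and
$$\tilde u_k(p)=\big(u_k(p_k+r_kp)-u_k(p_k)\big)/r_k .$$
By the definition of $G_k$, we have $\operatorname{dist}(\nabla\tilde u_k,S)\to0$ in $L^2_{\rm loc}$. After subtracting constants and passing to a further subsequence, $\tilde u_k$ converges weakly in $H^1_{\rm loc}$. We may also assume that the rescaled squares converge to a square of side at least $L$. This contradicts Proposition 3.5, and (9) follows.

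If some $Q_k(p)$ has side at least $1$, then $\nabla u_k$ has average $A$ on it, and (9) applies to $A$ directly. Otherwise, the maximal squares among the $Q_k(p)$ are disjoint, lie in the unit square, and cover $G_k$. The uncovered part contributes $O(k^{-1/2})$ to the integral of $\nabla u_k$, because these gradients are bounded in $L^2$.

Since $C$ is convex, in either case letting $k\to\infty$ gives $\operatorname{dist}(\operatorname{out}(A),C)\le2c_0/L$. Now let $L\to\infty$. ∎

*Proof of Theorem 2.* Combine Lemma 3.2 and Proposition 3.6. ∎

*Proof of Corollary 2.* For (1), let $\mathcal H$ be a recursively enumerable, undecidable set of positive integers, and put $\beta=1-\sum_{j\in\mathcal H}4^{-j}$. The interval $C=[0,\beta]$ is effectively closed, and $\beta$ is not computable. A membership test for $S^{qc}$ would compute $\beta$ by bisection.

Suppose next that a finite rational set $Y$ is within Hausdorff distance $\delta<\frac1{10}$ of $S^{qc}$. By Lemma 3.2 and Proposition 3.6,
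$$\max\{\operatorname{out}(X): X\in Y,\ \operatorname{con}(X)\le\tfrac12\}$$
is within $\delta$ of $\beta$. An algorithm producing such sets for every $\delta$ would again compute $\beta$.

For (2), let $C$ be the convex hull of the origin and the points $(1/j,1/j^2)$, $j\ge1$. This set is compact and effectively closed. Its extreme points form a countably infinite set, which is definable from $S^{qc}$. No such set is definable in an o-minimal expansion of the real field. ∎
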